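\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{mainthm}{Main result}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\va}{\mathbf{a}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vx}{\mathbf{x}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\wt}{wt}

\title{Decoding Multivariate Multiplicity Codes\\ with One Differential Equation per Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhandari, Harsha, Kumar and Sudan proved that multivariate multiplicity codes of large multiplicity can be list decoded in polynomial time up to their distance, on any product set, when the characteristic is zero or large. Their decoder glues derivatives together with auxiliary variables, interpolates over a field of rational functions, and solves the resulting partial differential equation by iterative lifting.

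We give a proof, about a page long, that needs none of these steps. For each variable $x_j$ we interpolate an \emph{ordinary} differential equation in the operator $x_j\,\partial/\partial x_j$. Monomials are eigenvectors of this operator, so a look at one coefficient shows that the exponent of $x_j$ in the leading monomial of a solution can take only a constant number of values. The common solutions therefore form a space of constant dimension. The only external result used is the multiplicity Schwartz--Zippel lemma. The same idea replaces the generalized Wronskian criterion in the proof of their bound on the list size.
\end{abstract}

\section{Introduction}

Let $S$ be a finite subset of a field $\F$. By the Schwartz--Zippel lemma, a non-zero polynomial of degree at most $d$ in $k$ variables has at most $d|S|^{k-1}$ zeroes on the grid $S^k$. Dvir, Kopparty, Saraf and Sudan~\cite{DKSS} showed that the bound persists when zeroes are counted with multiplicity. We call this the multiplicity SZ lemma. It implies that a polynomial of degree at most $d$ is determined by its derivatives of order less than $s$ on any subset of the grid of density greater than $d/(s|S|)$.

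Suppose now that we are told these derivatives at every grid point, but the data is correct only on an unknown subset of slightly larger density. Can we find the polynomial? Bhandari, Harsha, Kumar and Sudan~\cite{BHKS} showed that, for large $s$, all the candidates can be listed.

\begin{mainthm}[\cite{BHKS}]
Fix $k$ and $\eps>0$, let $s$ be sufficiently large, and let the characteristic of $\F$ be zero or greater than $d$. Then the polynomials of degree at most $d$ that match the data on at least a $\frac{d}{s|S|}+\eps$ fraction of $S^k$ can be listed in deterministic polynomial time.
\end{mainthm}

The purpose of this paper is to give a simpler proof of this theorem.

\subsection{Multiplicity codes}

The $k$-variate multiplicity code of order $s$ and degree $d<s|S|$ encodes a polynomial of total degree at most $d$ by recording, at each point of $S^k$, its Hasse derivatives of order less than $s$. Its relative distance is at least
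\[
\delta:=1-\frac{d}{s|S|}.
\]
Kopparty, Saraf and Yekhanin~\cite{KSY} introduced the multivariate codes for the purpose of local decoding. The case $s=1$ gives Reed--Solomon and Reed--Muller codes.

For $k=1$ and large $s$, list decoding up to radius $\delta-\eps$ is due to Kopparty~\cite{Kop} and to Guruswami and Wang~\cite{GW}. On arbitrary grids, Kim and Kopparty~\cite{KK} solved unique decoding for $s=1$. The theorem of~\cite{BHKS} came next, and Bhandari, Harsha, Kumar and Shankar~\cite{BHKSh} then solved unique decoding for all $s$. Kumar and Ron-Zewi~\cite{KR} survey the area.

\subsection{Our results}

Given $\eps\in(0,1)$ and an integer $k\ge1$, we set, for the whole paper,
\[
m:=\lceil (2/\eps)^k\rceil \qquad\text{and}\qquad w:=m^k .
\]
Call a polynomial \emph{close} to a received word $P$ if it has degree at most $d$ and its encoding agrees with $P$ on at least a $1-\delta+\eps$ fraction of $S^k$. The following statement contains \cite[Theorem~1.1]{BHKS}.

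\begin{theorem}[List decoding up to the distance]\label{thm:main}
Let $s>2m/\eps$ and $d<s|S|$, and let $\F$ have characteristic zero or greater than $d$. Then at most $\eps^{-w}$ polynomials are close to any received word, and a deterministic algorithm finds them all with $|S|^{kw}\cdot\poly(w,(s|S|)^k)$ field operations.
\end{theorem}

\begin{remark}
As in~\cite{BHKS}, the text deals with grids $S^k$. Appendix~\ref{app:product} gives the small changes needed for a product $S_1\times\dots\times S_k$.
\end{remark}

For larger $s$, \cite[Theorem~1.3]{BHKS} gives a faster randomized decoder and the list size $\exp(O(\frac{k^2}{\eps}\log^2\frac1\eps))$. We reprove this as well, with a smaller list.

\begin{theorem}[List decoding with a smaller list]\label{thm:small}
In the setting of Theorem~\ref{thm:main}, assume that $s>2w/\eps$. Then at most $1+2w/\eps=\exp(O(k^2\log\frac2\eps))$ polynomials are close to any received word. A randomized algorithm finds them all, with probability at least $0.99$, using $\poly((s|S|)^k)$ field operations.
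\end{theorem}

This last running time is polynomial in the length of the received word, with an exponent independent of $k$ and $\eps$.

\paragraph{Relation to earlier work.}
The proof of Theorem~\ref{thm:main} keeps the linear-algebraic framework of~\cite{GW}, and its count of unknowns and constraints is that of~\cite{BHKS}. Two earlier simplifications are closest to ours. Section~4.7 of~\cite{BHKS} sketches a version with many equations over $\F$ in place of the auxiliary variables. It still relies on mixed derivatives and iterative lifting. Venkitesh~\cite{Ven} streamlines the lifting for a divided-difference analogue of the code, while keeping the auxiliary variables and the hitting sets used to remove them.

Our contribution is the choice of equations, which makes lifting unnecessary. We have not seen it used for this problem, but its ingredients are classical. Systems with one ordinary differential equation per variable underlie the theory of D-finite series~\cite{Lip}, and the polynomial that restricts the leading exponent in Lemma~\ref{lem:dim} is an indicial polynomial (see, e.g., \cite{ABP}).

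The methods for searching a subspace are borrowed, and we include their short proofs. For Theorem~\ref{thm:main} we use the pruning argument of Kopparty, Ron-Zewi, Saraf and Wootters~\cite{KRSW}, as simplified by Tamo~\cite{Tam}. For Theorem~\ref{thm:small} we use the weighted pruning of Ashvinkumar, Habib and Srivastava~\cite{AHS}, which builds on~\cite{Sri}. The gain in list size is due to their method. Venkitesh~\cite{Ven} already noted that the list-size arguments of~\cite{Sri,CZ} extend to several variables.

\subsection{Further discussion and open problems}

\begin{description}
\item[Small multiplicities:] Our argument needs $s$ to be about $(2/\eps)^{k+1}$. For $k=1$ and large characteristic, even $s=1$ is now known to suffice at constant rate~\cite{BCPZZ}. We do not know whether that result extends to arbitrary grids.
\item[Small characteristic:] The characteristic enters the proof of Theorem~\ref{thm:main} in one sentence. For constant $s$ it is in fact enough that it be at least $|S|$ (Remark~\ref{rem:char}), which holds over every prime field. The dimension bound deteriorates when the characteristic is much smaller than $|S|$.
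\end{description}

\subsection*{Organization}
Section~\ref{sec:overview} compares the two proofs and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:decode} contains the whole proof of Theorem~\ref{thm:main}. Sections~\ref{sec:small} and~\ref{sec:restrict} are needed only for Theorem~\ref{thm:small}.

\section{Proof overview}\label{sec:overview}

\subsection{Background and motivation}

The univariate decoder of~\cite{GW} interpolates a linear differential equation from the received word, shows that every close polynomial satisfies it, and bounds the dimension of the solution space. In several variables the last step fails, because one equation can have very many solutions. For example, every polynomial in $x_2,\dots,x_k$ satisfies $\partial f/\partial x_1=0$.

The remedy in~\cite{BHKS} is to bundle all derivatives of a given order into a polynomial in new variables $\mathbf z$, and to interpolate over $\F(\mathbf z)$. This calls for a calculus of the bundles and for linear algebra over $\F[\mathbf z]$ with control of degrees. To solve the equation, one moves the origin to a non-singular point, possibly in an extension field, and recovers $f$ degree by degree. Each round separates the derivatives with a hitting set and integrates them with Euler's formula.

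\subsection{Theorem~\ref{thm:main}: one equation per variable}

The interpolation step needs about $m$ derivatives of $f$, but it does not matter which ones. They may all be taken in the same variable. Doing this once for each variable gives $k$ equations over $\F$, all satisfied by every close polynomial.

We write the $j$-th equation in terms of $\theta_j=x_j\,\partial/\partial x_j$, which multiplies the monomial $\vx^\ve$ by $e_j$. If $\vx^\ve$ is the leading monomial of a solution, then the top coefficient of the equation says that $e_j$ is a root of a fixed non-zero polynomial of degree at most $m$. So a common solution has one of at most $m^k$ leading monomials, and the solution space has dimension at most $m^k$. Gaussian elimination finds this space.

\subsection{Theorem~\ref{thm:small}: reducing the list size}

To search the space faster, one shows that fixing a typical coordinate of the codeword cuts the dimension by a constant factor. The proof of this in~\cite{BHKS} needs a non-zero determinant of derivatives, which it obtains from a generalized Wronskian criterion. With the operators $\theta_j$ we can write down such a determinant directly.

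\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $n=|S|$, $N=n^k$ and $\rho=1-\delta=d/(sn)$, so that $dn^{k-1}=\rho sN$. Let $\vx=(x_1,\dots,x_k)$, $\vx^\ve=\prod_j x_j^{e_j}$ and $|\ve|=\sum_j e_j$.

Monomials are ordered lexicographically, an order that is preserved under multiplication. The \emph{leading monomial} of a non-zero polynomial is its largest monomial. By row reduction, every finite-dimensional space of polynomials has a basis whose leading monomials are distinct and have coefficient $1$.

\subsection{Multiplicities and received words}

For $\va\in\F^k$, let $I_\va$ be the ideal $\langle x_1-a_1,\dots,x_k-a_k\rangle$ of $\F[\vx]$. The Hasse derivatives of $f$ at $\va$ are the coefficients $c_\ve$ in the expansion $f=\sum_\ve c_\ve(\vx-\va)^\ve$. We have $f\in I_\va^t$ exactly when the $\binom{t+k-1}{k}$ coefficients with $|\ve|<t$ vanish. The largest such $t$ is the \emph{multiplicity} $\mult(f,\va)$.

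\begin{lemma}[multiplicity SZ lemma~\cite{DKSS}]\label{lem:sz}
Over any field, every non-zero $g\in\F[\vx]$ satisfies $\sum_{\va\in S^k}\mult(g,\va)\le \deg(g)\cdot n^{k-1}$.
\end{lemma}

A received word $P$ supplies a field element $P(\va)_\ve$ for each $\va\in S^k$ and $|\ve|<s$. We store the symbol at $\va$ as the polynomial $P_\va:=\sum_{|\ve|<s}P(\va)_\ve\,(\vx-\va)^\ve$. Then
\[
\text{$f$ agrees with $P$ at $\va$}\quad\Longleftrightarrow\quad f-P_\va\in I_\va^s ,
\]
and $f$ is close if $\deg f\le d$ and this holds at $(\rho+\eps)N$ or more points.

\subsection{Euler operators}

Let $\theta_j:=x_j\,\partial/\partial x_j$, and let $\theta_j^i$ denote its $i$-fold iterate. For all $\ve$, $\va$ and $t\geq1$,
\begin{equation}\label{eq:euler}
\theta_j\,\vx^\ve=e_j\,\vx^\ve
\qquad\text{and}\qquad
\theta_j(I_\va^t)\subseteq I_\va^{t-1}.
\end{equation}
The inclusion follows from the product rule. The identity shows that the $\theta_j$ commute and never increase the degree.

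\section{List decoding the multivariate multiplicity code}\label{sec:decode}

We now prove Theorem~\ref{thm:main}. Fix a received word $P$, put $D:=\lfloor \eps sn/2\rfloor$, and note that $k<m<\eps s/2$.

\subsection{Interpolation step}

\begin{lemma}\label{lem:interp}
For each $j\in\{1,\dots,k\}$ there are $Q_{j,0},\dots,Q_{j,m}\in\F[\vx]$ of degree at most $D$, not all zero, such that the operator
\[
L_j:=\sum_{i=0}^m Q_{j,i}(\vx)\,\theta_j^{\,i}
\]
satisfies $L_jP_\va\in I_\va^{s-m}$ for every $\va\in S^k$.
\end{lemma}

\begin{proof}
The requirement is a homogeneous linear system over $\F$ in the coefficients of the $Q_{j,i}$. It has $N\binom{s-m+k-1}{k}\le (sn)^k/k!$ equations. The number of unknowns is
\[
(m+1)\binom{D+k}{k}\;>\;\Big(\frac2\eps\Big)^k\,\frac{(D+1)^k}{k!}\;>\;\frac{(sn)^k}{k!},
\]
so there is a non-zero solution.
\end{proof}

\subsection{Close codewords satisfy the equations}

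\begin{lemma}\label{lem:close}
If $f$ is close, then $L_jf=0$ for every $j$.
\end{lemma}

\begin{proof}
Suppose $f$ agrees with $P$ at $\va$. Then $L_j(f-P_\va)\in I_\va^{s-m}$ by~\eqref{eq:euler}, and $L_jP_\va\in I_\va^{s-m}$ by construction, so $L_jf\in I_\va^{s-m}$. There are at least $(\rho+\eps)N$ such points, and in particular $\rho+\eps\le1$. Hence
\[
\sum_{\va\in S^k}\mult(L_jf,\va)\;\ge\;(\rho s+\eps s-m)N\;>\;\Big(\rho s+\frac{\eps s}2\Big)N\;\ge\;(d+D)\,n^{k-1}.
\]
Since $\deg L_jf\le d+D$, Lemma~\ref{lem:sz} forces $L_jf=0$.
\end{proof}

\subsection{Solving the equations}

\begin{lemma}\label{lem:dim}
The space $W:=\{f\in\F[\vx]:\deg f\le d,\ L_1f=\dots=L_kf=0\}$ has dimension at most $w=m^k$.
\end{lemma}

\begin{proof}
Fix $j$ and collect the terms of $L_j$ by monomials in $\vx$:
\[
\sum_{i=0}^m Q_{j,i}(\vx)\,y^i=\sum_\vu \vx^\vu B_\vu(y).
\]
The $B_\vu\in\F[y]$ have degree at most $m$ and are not all zero. Let $\vx^{\vu^*}$ be the largest monomial with $B_{\vu^*}\ne0$. By~\eqref{eq:euler}, for any $f=\sum_\ve c_\ve\vx^\ve$,
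\[
L_jf=\sum_{\vu,\ve}c_\ve\,B_\vu(e_j)\,\vx^{\vu+\ve}.
\]
Let $f\in W$ be non-zero, with leading monomial $\vx^{\ve^*}$. Among the pairs $(\vu,\ve)$ with $B_\vu\neq0$ and $c_\ve\neq0$, only $(\vu^*,\ve^*)$ has sum $\vu^*+\ve^*$. So $L_jf=0$ gives
\[
B_{\vu^*}(e^*_j)=0 .
\]
The polynomial $B_{\vu^*}$ does not depend on $f$ and has at most $m$ roots. The integers $0,1,\dots,d$ are distinct in $\F$, so $e_j^*$ has at most $m$ possible values. This holds for every $j$. Thus at most $m^k$ leading monomials occur in $W$, and $\dim W\le m^k$.
\end{proof}

\subsection{Putting things together}

The operators $L_j$, and then a basis of $W$, are computed by Gaussian elimination with $\poly((sn)^k)$ field operations. By Lemma~\ref{lem:close}, $W$ contains every close polynomial. Over a field of size $q$ we can now test the at most $q^w$ elements of $W$, and this already proves \cite[Theorem~1.1]{BHKS}. The argument of~\cite{KRSW,Tam} removes the dependence on $q$.

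\begin{proof}[Proof of Theorem~\ref{thm:main}]
Say that a tuple $(\va_1,\dots,\va_w)$ of grid points \emph{isolates} $f$ if $f$ is the only element of $W$ that agrees with $P$ at all of them. The algorithm solves this linear system for each of the $N^w$ tuples, and outputs the isolated polynomials that are close. It suffices to show that each close $f$ is isolated by at least $(\eps N)^w$ tuples. As a tuple isolates at most one polynomial, this also bounds the list size by $\eps^{-w}$.

Choose $\va_1,\va_2,\dots$ in turn among the points where $f$ agrees with $P$. Put $W_0=W$ and $W_i=W_{i-1}\cap I_{\va_i}^s$. A non-zero element of $W_{i-1}$ lies in $I_\va^s$ for at most $\rho N$ grid points $\va$, by Lemma~\ref{lem:sz}. So if $W_{i-1}\ne0$, at least $\eps N$ choices of $\va_i$ give $\dim W_i<\dim W_{i-1}$. If $W_{i-1}=0$, any agreement point will do. By Lemma~\ref{lem:dim} we obtain at least $(\eps N)^w$ tuples with $W_w=0$, and each of them isolates $f$.
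\end{proof}

\begin{remark}\label{rem:char}
The characteristic was used only to say that $0,\dots,d$ are distinct in $\F$. In characteristic $p\ge n$ we have $d<sp$, so each residue class contains at most $s$ of these integers. Lemma~\ref{lem:dim} and Theorem~\ref{thm:main} then hold for all $d<sn$ with $(ms)^k$ in place of $w$. A univariate result of this kind appears in~\cite{KRSW}.
\end{remark}

\section{Reducing the list size}\label{sec:small}

In this section $s>2w/\eps$, and we write $\eta:=\eps/2$. We need the following inequality, which is \cite[Theorem~5.1]{BHKS} and extends a theorem of Guruswami and Kopparty~\cite{GK}. We prove it in Section~\ref{sec:restrict}.

\begin{theorem}[subspace restrictions]\label{thm:restrict}
Let $\F$ have characteristic zero or greater than $d$. Let $V$ be a space of polynomials of degree at most $d$, of dimension $t$ with $1\le t\le s$, and put $t_\va:=\dim(V\cap I_\va^s)$. Then
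\[
(s-t+1)\sum_{\va\in S^k}t_\va\le t\rho sN .
\]
\end{theorem}

Since $t_\va\le t$, this gives $s\sum_\va t_\va\le t\rho sN+t^2N$. For $t\le w$ we have $t/s<\eta$, and so
\begin{equation}\label{eq:avg}
\sum_{\va\in S^k}t_\va\le(\rho+\eta)\,tN .
\end{equation}

\subsection{The pruning algorithm}

The following procedure and its analysis are adapted from~\cite{AHS}. The input is an affine subspace $A=f_0+V$ of $W$. Let $t=\dim V$ and $t_\va=\dim(V\cap I_\va^s)$.

\paragraph{Algorithm Prune$(A)$}
\begin{enumerate}
\item If $t=0$, return the single element of $A$.
\item Pick $\va$ from $G:=\{\va\in S^k:t_\va<t\}$ with probability proportional to $t_\va+\eta$.
\item Let $A_\va$ be the set of elements of $A$ that agree with $P$ at $\va$. If it is empty, stop. Otherwise run Prune$(A_\va)$.
\end{enumerate}
In Step 2 the set $G$ is non-empty, by Lemma~\ref{lem:sz} and $\rho<1$. A non-empty $A_\va$ is an affine space of dimension $t_\va<t$, so there are at most $w$ recursive calls.

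\begin{lemma}\label{lem:prune}
Each close $f\in A$ is returned with probability at least $\eta/(t+\eta)$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being clear. Let $t\ge1$, and suppose $\beta N$ grid points lie outside $G$. Each of them has $t_\va=t$, so by~\eqref{eq:avg},
\[
Z:=\sum_{\va\in G}(t_\va+\eta)\le(\rho+\eta-\beta)\,tN+\eta N\le(\rho+\eps-\beta)\,tN .
\]
Thus $f$ agrees with $P$ on at least $(\rho+\eps-\beta)N\ge Z/t$ points of $G$. By induction, each such point contributes at least $\frac{t_\va+\eta}{Z}\cdot\frac{\eta}{t_\va+\eta}=\frac\eta Z$ to the probability of returning $f$. The total is at least $\eta/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Compute $W$ as in Section~\ref{sec:decode}, and let $\ell:=1+2w/\eps$. A run of Prune$(W)$ returns at most one polynomial, and by Lemma~\ref{lem:prune} it returns each close polynomial with probability at least $1/\ell$. Hence there are at most $\ell$ close polynomials. Make $\lceil\ell\ln(100\ell)\rceil$ independent runs and keep the outputs that are close. By a union bound, all close polynomials appear with probability at least $0.99$. Since $w<\ell<s+1$, the total cost is $\poly((sn)^k)$.
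\end{proof}

\section{Subspace restrictions of multivariate multiplicity codes}\label{sec:restrict}

As in~\cite{GK,BHKS}, we count the zeroes of a determinant. Testing such a determinant on extreme monomials is a standard device (see~\cite{BD} and \cite[Appendix~B]{BHKS}). Here we choose the rows so that the test gives the identity matrix.

\begin{proof}[Proof of Theorem~\ref{thm:restrict}]
Take a basis $f_1,\dots,f_t$ of $V$ whose leading monomials $\vx^{\ve_1},\dots,\vx^{\ve_t}$ are distinct and have coefficient $1$. By the assumption on the characteristic, $\ve_1,\dots,\ve_t$ are distinct as points of $\F^k$. So for each $i$ there is a product $p_i$ of $t-1$ affine functions on $\F^k$ with $p_i(\ve_i)=1$ and $p_i(\ve_l)=0$ for $l\ne i$. Define
\[
T_i:=p_i(\theta_1,\dots,\theta_k)\qquad\text{and}\qquad \Delta:=\det\,(T_if_l)_{1\le i,l\le t}.
\]
By~\eqref{eq:euler}, $T_i\vx^\ve=p_i(\ve)\vx^\ve$. So no monomial of $T_if_l$ exceeds $\vx^{\ve_l}$, and $\vx^{\ve_l}$ has coefficient $p_i(\ve_l)$. The coefficient of $\vx^{\ve_1+\dots+\ve_t}$ in $\Delta$ is therefore $\det(p_i(\ve_l))=1$. Thus $\Delta$ is non-zero, and its degree is at most $td$.

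Fix $\va\in S^k$. Changing the basis of $V$, with the $T_i$ held fixed, multiplies $\Delta$ by a non-zero scalar. Choose a basis with $t_\va$ members in $I_\va^s$. By~\eqref{eq:euler}, all entries in their columns lie in $I_\va^{s-t+1}$, so $\mult(\Delta,\va)\ge(s-t+1)\,t_\va$. By Lemma~\ref{lem:sz}, these multiplicities sum to at most $tdn^{k-1}=t\rho sN$.
\end{proof}

\appendix
\section{General product sets}\label{app:product}

Let the evaluation set be $S_1\times\dots\times S_k$. Put $n_j=|S_j|$, $N=\prod_jn_j$ and $n=\min_jn_j$, and again let $\rho=1-\delta=d/(sn)<1$. In place of Lemma~\ref{lem:sz} we use its form for unequal sides \cite[Theorem~35]{GT}: if $g\neq0$ has leading monomial $\vx^\ve$, then
\[
\sum_{\va\in S_1\times\dots\times S_k}\mult(g,\va)\le N\sum_{j=1}^k\frac{e_j}{n_j}.
\]
Define the weight $\wt(g)$ as the maximum of $\sum_je_j/n_j$ over the monomials of $g$. The sum of multiplicities is then at most $N\wt(g)$. A polynomial of degree at most $d$ has weight at most $\rho s$, and the $\theta_j$ never increase the weight.

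In Lemma~\ref{lem:interp}, replace the degree bound by $\wt(Q_{j,i})\le\eps s/2$. The unit cubes $\ve+[0,1)^k$ at the permitted exponents cover the simplex $\{\xi\in\mathbb R_{\ge0}^k:\sum_j\xi_j/n_j\le\eps s/2\}$, whose volume is $N(\eps s/2)^k/k!$. So there are more than $Ns^k/k!$ unknowns, and at most that many equations.

In Lemma~\ref{lem:close}, $L_jf$ has weight at most $\rho s+\eps s/2$, while its multiplicities sum to more than $(\rho s+\eps s/2)N$. Hence $L_jf=0$. In Theorem~\ref{thm:restrict}, $\Delta$ has weight at most $t\rho s$, which gives the stated bound. The other arguments are unchanged. Theorems~\ref{thm:main} and~\ref{thm:small} therefore hold with $N$ in place of $|S|^k$ in the running times.

\end{document}
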